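\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\VC}{\mathcal{VCYC}}
\newcommand{\Tbar}{\overline{T}}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\colim}{colim}

\title[Markers on trees and the Farrell--Jones Conjecture]
{Markers on Trees and the Farrell--Jones Conjecture for Acylindrical Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Acylindrical actions on trees, Farrell--Jones Conjecture, markers.}
\subjclass[2020]{18F25, 20E08, 20F65}

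\begin{document}

\begin{abstract}
Knopf proved the $K$- and $L$-theoretic Farrell--Jones Conjecture for groups
acting acylindrically on trees, relative to point stabilisers and virtually
cyclic subgroups. We give a short proof of this theorem in its full generality.
The covers it requires are written down directly, using projections to finite
subtrees and local minima of a finite colouring along geodesics. No flow space
is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Farrell--Jones Conjecture for a group $G$, relative to a family $\F$ of
subgroups, says that the $K$- and $L$-theory of group rings of $G$ can be
assembled from those of the groups in $\F$. The case of main interest is the
family $\VC$ of virtually cyclic subgroups, where the conjecture is known, for
instance, for hyperbolic groups and $\mathrm{CAT}(0)$-groups
\cite{BLR08,BL12,Weg12}. Larger families serve as intermediate steps. Thus
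Bartels \cite{Bar17} treated relatively hyperbolic groups by admitting the
peripheral subgroups, and Knopf \cite{Kno19} treated acylindrical actions on
trees by admitting the point stabilisers. This paper gives a simpler proof of
Knopf's theorem.
\medskip

Call an action of $G$ on a simplicial tree $T$ \emph{$k$-acylindrical} if each
geodesic segment of length $k$ is fixed pointwise by only finitely many elements,
and \emph{acylindrical} if this holds for some $k$. No uniform bound on the
number of these elements is assumed. Let $\F_T$ consist of the subgroups that fix
a point of $T$; in the absence of inversions these are the subgroups of vertex
stabilisers. Let $\F_\partial$ consist of the subgroups that fix each of two
distinct ends of $T$.

\begin{theoremA}[Knopf]
Suppose that a group $G$ acts acylindrically on a simplicial tree $T$. Put
$\F:=\F_T\cup\F_\partial$, and let $\F_2$ consist of the subgroups of $G$ in
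which some member of $\F$ has index at most $2$. Then the Farrell--Jones
Conjecture holds for $G$
\begin{enumerate}[a)]
\item in $K$-theory relative to $\F$;
\item in $L$-theory relative to $\F_2$.
\end{enumerate}
\end{theoremA}

In particular, the conjecture relative to $\VC$ passes from the point stabilisers
to $G$ (Corollary~\ref{cor:vcyc}). Knopf also applies Theorem~A to Waldhausen
Nil-groups; we do not revisit that application.
\medskip

To our knowledge the proof in \cite{Kno19} is the only one in the literature. It
verifies a general criterion of Bartels--L\"uck and Wegner, which asks for
certain open covers of $G\times\Tbar$, where $\Tbar$ is a compactification of
$T$. The covers come in two parts. One part handles geodesics with a ``large
angle''. It uses a specially constructed proper invariant metric on the set of
segments of length $k$, and an iteration through $k+2$ thresholds with many case
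distinctions. The other part is pulled back from a flow space. It uses Bartels'
theorem on long thin covers \cite[Theorem~1.1]{Bar17}, dimension theory, a limit
argument and a procedure for thickening covers.

We use the same criterion, but none of these tools. Our covers consist of the
open edges of $T$ and the level sets of $k+3$ explicit functions. Of these, $k$
are projections to finite subtrees. Two more pick out a local minimum of a
colouring along a geodesic, and the last picks out the axis of a hyperbolic
element. Apart from the criterion and formal properties of assembly maps, the
proof of Theorem~A is self-contained.

Several ideas are borrowed. The choice of $\Tbar$, and the plan of following a
geodesic until it ceases to be small, are from \cite{Kno19}, which builds on
\cite{Bar17}. The alternative between well-separated markers and local
periodicity is that of Krieger's marker lemma \cite{Kri82}. Choosing local minima
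of a colouring is a familiar way to break symmetry on a path, see \cite{CV86}.
Reading geodesics as symbolic sequences also underlies the work \cite{NV23,KOSS23}
on Borel properties of boundary actions. There the sets only have to be Borel,
whereas ours must be open even at vertices of infinite valence.
\medskip

Section~\ref{sec:fjc} states the criterion, Section~\ref{sec:compact} describes
$\Tbar$, and Section~\ref{sec:acyl} contains the two consequences of
acylindricity that we need. Section~\ref{sec:proofA} reduces Theorem~A to a
combinatorial statement. Its proof is outlined in Section~\ref{sec:tactic} and
given in Sections~\ref{sec:markers} and~\ref{sec:rules}.
\smallskip

\noindent\textbf{Conventions.}
We write $V$ for the vertex set of $T$ and $d$ for the path metric with edges of
length $1$. Actions are simplicial and may invert edges. A \emph{segment} of
length $m\geq0$ is an oriented geodesic edge path
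$\gamma=(x_0,\dots,x_m)=[x_0,x_m]$, and $\gamma|_r$ is its initial subsegment of
length $\min\{r,m\}$. Lines are oriented too, and a segment \emph{lies on} a line
only if the orientations agree. Subtrees are non-empty subcomplexes. The
nearest-point projection $\pi_Y$ to a subtree $Y$ is characterised by
$[y,x]\cap Y=[y,\pi_Y(x)]$ for $y\in Y$. It satisfies
\begin{equation}\label{eq:proj}
g\,\pi_Y(g^{-1}x)=\pi_{gY}(x),\qquad
\pi_Y\circ\pi_{Y'}=\pi_Y\quad\text{if }Y\subset Y'.
\end{equation}

\section{Preliminaries on the Farrell--Jones Conjecture}\label{sec:fjc}

We use the conjecture with coefficients \cite{BR07,BL10}. Let $\F$ be a family of
subgroups of $G$, that is, a collection closed under conjugation and passage to
subgroups, and let $E_\F G$ be its classifying space. The \emph{$K$-theoretic
Farrell--Jones Conjecture relative to $\F$} states that the map
\[
H^G_*(E_\F G;\mathbf K_\A)\longrightarrow H^G_*(\pt;\mathbf K_\A)
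\]
is bijective for every additive $G$-category $\A$. In the \emph{$L$-theoretic}
conjecture, $\A$ carries an involution and $\mathbf L^{-\infty}_\A$ replaces
$\mathbf K_\A$.

\subsection{A criterion in terms of covers}
A subset $U$ of a $G$-space is an \emph{$\F$-subset} if its setwise stabiliser
lies in $\F$ and every translate of $U$ is equal to $U$ or disjoint from it.

\begin{definition}[cf.~{\cite[Definition~0.1]{Bar17}}]
An action of $G$ on a space $X$ is \emph{$N$-$\F$-amenable} if for every finite
$S\subset G$ there is a collection $\mathcal U$ of open $\F$-subsets of
$G\times X$, with the diagonal action, such that
\begin{enumerate}[a)]
\item $\mathcal U$ is $G$-invariant;
\item no point lies in more than $N+1$ members of $\mathcal U$;
\item every set $gS\times\{x\}$ is contained in a member of $\mathcal U$.
\end{enumerate}
\end{definition}

A metric space $X$ is \emph{controlled $N$-dominated} if for each $\epsilon>0$
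its identity is homotopic, with tracks of diameter at most $\epsilon$, to a map
that factors through a finite CW-complex of dimension at most $N$.

\begin{theorem}[Bartels--L\"uck, Wegner]\label{thm:criterion}
Suppose that, for some $N$, the group $G$ has an $N$-$\F$-amenable action by
homeomorphisms on a compact, contractible, controlled $N$-dominated metric space.
Then the Farrell--Jones Conjecture holds for $G$ in $K$-theory relative to $\F$
and in $L$-theory relative to $\F_2$.
\end{theorem}

This is the special case of \cite[Theorem~1.1]{Weg12} and
\cite[Theorem~1.1(ii)]{BL12} in which the homotopy action is a genuine action.
To match conventions, apply the homeomorphism $(g,x)\mapsto(g,g^{-1}x)$. It turns
the diagonal action into the action on the first factor, and it turns the sets in
c) into the sets $\{(gs,s^{-1}y)\mid s\in S\}$. For a genuine action, the sets
that those papers require to lie in members of the cover have this form.

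\subsection{Directed unions}
For $H\leq G$ let $\F\cap H$ consist of the members of $\F$ contained in $H$. The
next lemma is standard, cf.~\cite{BEL08} and \cite[Section~5]{Weg12}.

\begin{lemma}\label{lem:union}
If every finitely generated $H\leq G$ satisfies the $K$-theoretic
(resp.~$L$-theoretic) conjecture relative to $\F\cap H$, then $G$ satisfies it
relative to $\F$.
\end{lemma}

\begin{proof}
Fix the coefficients. The maps $\colim_H H^H_*(X)\to H^G_*(X)$ form a natural
transformation of $G$-homology theories. If $X$ is an orbit, then $H^G_*(X)$ is
the $K$-theory (resp.~$L$-theory) of an additive category built from $\A$ and the
transport groupoid of $G\curvearrowright X$. This category is the directed union
of the corresponding categories for the groups $H$, and both theories commute
with directed unions. So the transformation is bijective on orbits, and hence on
all $G$-CW-complexes. Apply this to $\pt$ and to $E_\F G$, which restricts to a
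model for $E_{\F\cap H}H$.
\end{proof}

\section{A compactification of a tree}\label{sec:compact}

Let $T$ be countable, with edges $e_1,e_2,\dots$. Let $\rho$ be the path metric
in which $e_i$ has length $2^{-i}$, and let $\Tbar$ be the completion of
$(T,\rho)$. This is a well-known model for $T\cup\partial T$ with the observers'
topology \cite{Bow12,CHL07}, but we only need the following properties.

\begin{lemma}\label{lem:compact}\leavevmode
\begin{enumerate}[a)]
\item Any action of $G$ on $T$ extends to an action on $\Tbar$ by homeomorphisms.
\item For a finite subtree $Y$, the projection $\pi_Y$ extends continuously to
$\Tbar$. Each open edge $e$ of $Y$ satisfies $\pi_Y^{-1}(e)=e$, and so is open
in $\Tbar$.
\item $\Tbar$ is compact, contractible and controlled $1$-dominated.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Given $g$ and $j$, let $c$ bound the factors by which $g$ stretches the edges
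$g^{-1}e_1,\dots,g^{-1}e_j$. Then $\rho(gx,gy)\leq c\,\rho(x,y)+2^{-j}$. Hence
every $g$ is uniformly continuous, and the action extends.

b) The map $\pi_Y$ is $1$-Lipschitz and $Y$ is complete, so $\pi_Y$ extends. The
open set $\pi_Y^{-1}(e)$ meets the dense subset $T$ in $e$. It is therefore
contained in the closed edge, and so equals $e$.

c) Let $Y$ be a finite subtree containing $e_1,\dots,e_j$. Every point of $\Tbar$
is within $2^{-j}$ of $Y$. Thus $\Tbar$ is totally bounded, hence compact. For
$t\in[0,1]$ let $r_t$ be the nearest-point projection of $(T,\rho)$ onto the
closed $t$-neighbourhood of $Y$. Then $r_t(x)$ is $1$-Lipschitz in both $x$ and
$t$. It extends to a homotopy on $\Tbar$ from $\pi_Y$ to the identity, with
tracks of diameter at most $2^{-j}$. As $Y$ is finite, contractible and of
dimension at most $1$, the claim follows.
\end{proof}

By continuity, \eqref{eq:proj} holds on $\Tbar$ for finite subtrees.

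\section{Small segments for acylindrical actions}\label{sec:acyl}

From now on $G$ acts $k$-acylindrically on $T$. Increasing $k$ if necessary, we
assume $k\geq1$. In this section we also fix a finite subtree $Y$.

\begin{definition}
A segment is \emph{small} (with respect to $Y$) if each of its subsegments of
length $k+1$ is a $G$-translate of a segment in $Y$.
\end{definition}

Segments in $Y$ are small, and so are translates and subsegments of small
segments.

\begin{lemma}\label{lem:finite}
Let $m>k$.
\begin{enumerate}[a)]
\item Only finitely many small segments of length $m$ begin with a given segment
of length $k$.
\item The small segments of length $m$ form finitely many $G$-orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ have length $k$. A small segment of length $k+1$ that begins with
$\tau$ has the form $g\sigma$, where $\sigma$ is one of the finitely many
segments in $Y$. For fixed $\sigma$, the possible $g$ lie in one coset of the
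finite stabiliser $G_\tau$. This proves a) for $m=k+1$. Applying this repeatedly
to the last $k$ edges gives a) in general. Finally, a small segment of length $m$
can be translated so that its first $k$ edges lie in $Y$, so b) follows from a).
\end{proof}

An \emph{$n$-axis} is a line that some element of $G$ translates forwards by a
distance in $\{1,\dots,n\}$. The next proof is the usual pigeonhole argument for
overlapping axes.

\begin{lemma}\label{lem:axis}
For every $n\geq1$ there is $M>k$ such that each small segment of length $M$ lies
on at most one $n$-axis.
\end{lemma}

\begin{proof}
Choose $B\geq1$ with $|G_\tau|\leq B$ for all segments $\tau$ of length $k$ in
$Y$, and put $M:=k+Bn^2$. Let $(x_0,\dots,x_M)$ be small. Then
$\tau:=(x_0,\dots,x_k)$ is a translate of a segment in $Y$, so $|G_\tau|\leq B$.

Suppose that $(x_0,\dots,x_M)$ lies on two lines, which $g$ and $h$ translate
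forwards by $a,b\in\{1,\dots,n\}$, respectively. For $0\leq r\leq B$, both
$g^{rb}$ and $h^{ra}$ map $\tau$ to $(x_{rab},\dots,x_{rab+k})$. So the $B+1$
elements $h^{-ra}g^{rb}$ lie in $G_\tau$, and two of them agree. This gives
$g^{qb}=h^{qa}$ for some $q\geq1$. Both lines are the oriented axis of this
hyperbolic element, so they coincide.
\end{proof}

\section{The proof of Theorem A modulo the existence of stable rules}
\label{sec:proofA}

Let $\Lambda$ be the $G$-set of all vertices and all lines of $T$. Since lines
are oriented, all stabilisers in $\Lambda$ belong to $\F=\F_T\cup\F_\partial$.

\begin{definition}
A \emph{rule} is a map $\lambda\colon V\to\Lambda$ such that
$\lambda=\lambda\circ\pi_Y$ for some finite subtree $Y$. For $S\subset G$, a rule
$\lambda$ is \emph{$S$-stable at $x\in V$} if
\[
s\,\lambda(s^{-1}x)=\lambda(x)\qquad\text{for all }s\in S.
\]
\end{definition}

The following statement will be proved in Section~\ref{sec:rules}.

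\begin{proposition}\label{prop:rules}
For every finite $S\subset G$ there are $k+3$ rules such that, at each vertex, at
least one of them is $S$-stable.
\end{proposition}

\begin{proposition}\label{prop:amenable}
If $T$ is countable, then the action of $G$ on $\Tbar$ is $(k+3)$-$\F$-amenable.
\end{proposition}

\begin{proof}
Let $S$ be finite and take the rules from Proposition~\ref{prop:rules}. By
\eqref{eq:proj}, one finite subtree $Y$ serves for all of them. Let
$O\subset\Tbar$ be the open set of all $\xi$ for which $\pi_Y(\xi)$ is not the
midpoint of an edge. Extend each rule $\lambda$ to a locally constant map on $O$
by letting $\lambda(\xi)$ be its value at the vertex nearest to $\pi_Y(\xi)$. For
$a\in\Lambda$ put
\[
U(\lambda,a):=\{(g,\xi)\in G\times\Tbar\mid
g^{-1}\xi\in O,\ g\,\lambda(g^{-1}\xi)=a\}.
\]
For fixed $\lambda$ these sets are open and pairwise disjoint, and
$hU(\lambda,a)=U(\lambda,ha)$ for $h\in G$. So the non-empty ones are
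$\F$-subsets. Let $\mathcal U$ consist of these and of the sets $G\times e$,
where $e$ is an open edge of $T$. The latter are open by
Lemma~\ref{lem:compact} and pairwise disjoint. They are $\F$-subsets because the
stabiliser of $e$ fixes its midpoint. Thus $\mathcal U$ is $G$-invariant, and
each point lies in at most $k+4$ of its members.

By invariance, it remains to find a member containing a given set
$S\times\{\xi\}$. Choose a finite subtree $Y'$ containing $sY$ for all $s\in S$,
and let $x:=\pi_{Y'}(\xi)$. If $x$ lies in an open edge $e$, then $\xi\in e$ by
Lemma~\ref{lem:compact}, and $G\times e$ is such a member. Otherwise $x$ is a
vertex, and one of the rules, say $\lambda$, is $S$-stable at $x$. For $s\in S$,
\eqref{eq:proj} gives
\[
\pi_Y(s^{-1}\xi)=s^{-1}\pi_{sY}(\xi)=s^{-1}\pi_{sY}(x)=\pi_Y(s^{-1}x),
\]
which is a vertex. Hence $s^{-1}\xi\in O$ and
$s\lambda(s^{-1}\xi)=s\lambda(s^{-1}x)=\lambda(x)$. That is,
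$S\times\{\xi\}\subset U(\lambda,\lambda(x))$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $H\leq G$ be finitely generated. The subtree $T_H$ spanned by the $H$-orbit
of a vertex is countable and $H$-invariant, and $H$ acts $k$-acylindrically on
it. The stabilisers in $H$ of points and lines of $T_H$ belong to $\F\cap H$. So
by Proposition~\ref{prop:amenable} the action of $H$ on $\overline{T_H}$ is
$(k+3)$-$(\F\cap H)$-amenable. By Lemma~\ref{lem:compact} and
Theorem~\ref{thm:criterion}, $H$ satisfies the $K$-theoretic conjecture relative
to $\F\cap H$ and the $L$-theoretic conjecture relative to
$(\F\cap H)_2=\F_2\cap H$. Now apply Lemma~\ref{lem:union}.
\end{proof}

\begin{corollary}[cf.~{\cite[Section~4]{Kno19}}]\label{cor:vcyc}
If the stabilisers of all points of $T$ satisfy the $K$-theoretic
(resp.~$L$-theoretic) Farrell--Jones Conjecture relative to $\VC$, then so
does~$G$.
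\end{corollary}

\begin{proof}
A group in $\F_\partial$ acts on a line by translations with finite kernel, so it
is virtually cyclic. If a subgroup of index at most $2$ in $H$ fixes $x\in T$,
then $Hx$ has at most two points, and $H$ fixes their midpoint. Hence
$\F\subset\F_2\subset\F_T\cup\VC$. The conjecture relative to $\VC$ passes to
subgroups, so it holds for all members of $\F_2$. By the transitivity principle,
it holds for any group that satisfies the conjecture relative to a family of such
groups. For both facts see \cite[Theorems~2.8 and~2.10]{BFL14}.
\end{proof}

\section{The tactic for finding stable rules}\label{sec:tactic}

Our rules read a value $\lambda(x)$ off the geodesic from a base vertex $o$ to
$x$. The same recipe, started at $so$, yields $s\lambda(s^{-1}x)$. So we need
recipes that tolerate a change of base vertex and inspect only a finite part of
the tree.

First we project $x$ to an increasing sequence of finite subtrees. If the
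projections stall, one of them is stable. If they do not, the geodesics $[so,x]$
share $k$ consecutive edges inside a fixed finite subtree. This forces all of
them to stop being small at the same vertex, and we cut them off there.

Along small segments only finitely many patterns occur, and we mark the local
minima of the resulting colouring. The recipe ``take the first marker after time
$t$'' is stable unless there is a marker near time $t$. We try two values of $t$.
If both fail, two nearby markers have the same colour. The segment then follows
an axis, and this axis is a stable value.

\section{Markers on small segments}\label{sec:markers}

Fix a finite subtree $Y$ and an integer $D\geq1$. Let $\mathcal P$ be the $G$-set
of segments that are small with respect to $Y$. Two members of $\mathcal P$ are
\emph{neighbours} if they have the same last vertex and their first vertices are
at distance at most $D$.

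\begin{proposition}\label{prop:markers}
There are an integer $R>k$ and $G$-equivariant maps
$\mu_1,\mu_2,\mu_3\colon\mathcal P\to\Lambda$ such that for every
$\gamma\in\mathcal P$:
\begin{enumerate}[a)]
\item $\mu_i(\gamma)=\mu_i(\gamma|_R)$ for $i=1,2,3$;
\item at least one $\mu_i$ is constant on the set of neighbours of $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $n:=4D$, take $M$ from Lemma~\ref{lem:axis}, and put $\ell:=M+2D$. By
Lemma~\ref{lem:finite}~b) we can give the orbits of small segments of length
$\ell$ distinct \emph{colours} in $\{1,\dots,C\}$, for some $C\geq1$. Put
$R:=7D+2Cn+\ell$.

Let $\gamma=(x_0,\dots,x_m)\in\mathcal P$. For $0\leq i\leq m-\ell$ let $c(i)$ be
the colour of $(x_i,\dots,x_{i+\ell})$. Call $i$ a \emph{marker} of $\gamma$ if
\[
n\leq i\leq m-\ell-n\qquad\text{and}\qquad
c(i)\leq c(j)\ \text{ whenever }|j-i|\leq n.
\]
The second condition depends only on the orbit of
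$(x_{i-n},\dots,x_{i+n+\ell})$. For an integer $t$ let $\nu_t(\gamma):=x_i$,
where $i$ is the least marker with $i\geq t$. If there is no such marker, let
$\nu_t(\gamma):=x_m$. Define
\[
\mu_1:=\nu_{5D},\qquad \mu_2:=\nu_{7D}.
\]
If $m\geq7D+M$ and $(x_{7D},\dots,x_{7D+M})$ lies on an $n$-axis, let
$\mu_3(\gamma)$ be that axis, which is unique by Lemma~\ref{lem:axis}. Otherwise
let $\mu_3(\gamma):=x_0$. All three maps are equivariant.
\smallskip

a) We may assume $m\geq R$. The claim for $\mu_3$ holds since $R\geq7D+M$. The
markers of $\gamma|_R$ are the markers $i$ of $\gamma$ with $i\leq R-\ell-n$. So
for $\mu_1$ and $\mu_2$ it suffices to find a marker in $[7D,R-\ell-n]$. Start at
$i=7D+Cn$. As long as $i$ is not a marker, replace it by an index of smaller
colour at distance at most $n$. There can be at most $C-1$ such steps. So $i$
stays in $[7D+n,R-\ell-n]$, and the process ends at a marker.
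\smallskip

b) Let $\gamma'=(x'_0,\dots,x'_{m'})$ be a neighbour of $\gamma$ and put
$\delta:=m'-m$. The two segments merge within distance $D$ of their first
vertices. Hence $|\delta|\leq D$ and
\begin{equation}\label{eq:shift}
x'_r=x_{r-\delta}\qquad\text{for }D\leq r\leq m'.
\end{equation}
Consequently an integer $r\geq D+n=5D$ is a marker of $\gamma'$ if and only if
$r-\delta$ is a marker of $\gamma$. As the last vertices agree as well, we obtain
\[
\nu_t(\gamma')=\nu_{t-\delta}(\gamma)\qquad\text{for }t\geq5D.
\]
So if $\gamma$ has no marker in $[4D,6D)$, then $\mu_1(\gamma')=\mu_1(\gamma)$
for all neighbours $\gamma'$. If it has no marker in $[6D,8D)$, the same holds
for $\mu_2$.

Suppose finally that $\gamma$ has markers $i\in[4D,6D)$ and $j\in[6D,8D)$. Then
$0<j-i<n$, so $c(i)\leq c(j)\leq c(i)$. Thus there is $g\in G$ with
\[
gx_{i+r}=x_{j+r}\qquad\text{for }0\leq r\leq\ell.
\]
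Since $gx_{i+1}=x_{j+1}\neq x_{j-1}$, the segments $g^q[x_i,x_j]$,
$q\in\mathbb Z$, join up without backtracking to a line $A$. The element $g$
translates $A$ forwards by $j-i$, so $A$ is an $n$-axis. By the displayed
equation and induction on $r$, the whole segment $(x_i,\dots,x_{j+\ell})$ lies on
$A$. In particular, so does $(x_{6D},\dots,x_{8D+M})$. By \eqref{eq:shift}, every
neighbour $\gamma'$ has length at least $7D+M$, and
$(x'_{7D},\dots,x'_{7D+M})$ lies on $A$. Hence $\mu_3(\gamma')=A$ for all
neighbours $\gamma'$.
\end{proof}

\section{The construction of stable rules}\label{sec:rules}

\begin{proof}[Proof of Proposition~\ref{prop:rules}]
Enlarging $S$, we may assume $1\in S=S^{-1}$. Fix a vertex $o$, and let $Y_j$ be
the finite subtree spanned by $S^jo$. Then
\begin{equation}\label{eq:nested}
Y_{j-1}\subset sY_j\subset Y_{j+1}\qquad\text{for }s\in S,\ j\geq1.
\end{equation}
Write $p_j:=\pi_{Y_j}$. Our first $k$ rules are $p_2,p_4,\dots,p_{2k}$.

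From now on ``small'' refers to $Y:=Y_{2k+2}$. Choose an integer $D\geq1$ with
$d(o,so)\leq D$ for all $s\in S$, and take $R,\mu_1,\mu_2,\mu_3$ from
Proposition~\ref{prop:markers}. The vertices $z$ for which $[o,z]$ is small and
$[o,z]|_k\subset Y$ are the vertices of a subtree $Z$ containing $o$, because
both conditions pass to initial subsegments. Define
\[
\lambda_i(x):=\mu_i\big([o,\pi_Z(x)]\big),\qquad i=1,2,3.
\]
The ball $Z_R$ of radius $R$ around $o$ in $Z$ is finite by
Lemma~\ref{lem:finite}~a). Since $[o,\pi_Z(x)]|_R=[o,\pi_{Z_R}(x)]$,
Proposition~\ref{prop:markers}~a) gives $\lambda_i=\lambda_i\circ\pi_{Z_R}$. So
the $\lambda_i$ are rules. We show that one of our $k+3$ rules is $S$-stable at a
given vertex $x$.
\smallskip

\noindent\textbf{Case 1:} \emph{$p_{j-1}(x)=p_{j+1}(x)$ for some
$j\in\{2,4,\dots,2k\}$.}
This vertex is then the projection of $x$ to every subtree between $Y_{j-1}$ and
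$Y_{j+1}$. By \eqref{eq:nested},
\[
s\,p_j(s^{-1}x)=\pi_{sY_j}(x)=p_j(x)\qquad\text{for all }s\in S,
\]
so $p_j$ is $S$-stable at $x$.
\smallskip

\noindent\textbf{Case 2:} \emph{There is no such $j$.}
The vertices $p_1(x),p_3(x),\dots,p_{2k+1}(x)$ occur in this order on $[o,x]$,
and consecutive ones are distinct. Thus $u:=p_1(x)$ and $w:=p_{2k+1}(x)$ satisfy
$d(u,w)\geq k$. Let $z$ be the last vertex of $[w,x]$ for which $[u,z]$ is small.
It exists because $[u,w]\subset Y$. We claim that
\begin{equation}\label{eq:stop}
\pi_{sZ}(x)=z\qquad\text{for all }s\in S.
\end{equation}

Since $so\in Y_1$, the segment $[so,x]$ passes through $u$ and then through $w$.
By \eqref{eq:nested} we have $[so,w]\subset Y_{2k+1}\subset Y\cap sY$. Let $y$ be
a vertex of $[w,x]$. As $d(u,w)\geq k$, each subsegment of $[so,y]$ of length
$k+1$ is contained in $[so,w]$ or in $[u,y]$. The first of these is small, so
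$[so,y]$ is small if and only if $[u,y]$ is. Therefore $[so,z]$ is the longest
small initial subsegment of $[so,x]$. Moreover, its first $k$ edges lie in
$[so,w]\subset sY$. The vertices of $sZ$ are those $y$ for which $[so,y]$ is
small and $[so,y]|_k\subset sY$. So $z$ is the last vertex of $[so,x]$ in $sZ$,
which proves \eqref{eq:stop}.

By \eqref{eq:stop} and the equivariance of $\mu_i$,
\[
s\,\lambda_i(s^{-1}x)=\mu_i\big([so,\pi_{sZ}(x)]\big)=\mu_i\big([so,z]\big)
\qquad\text{for all }s\in S.
\]
All the segments $[so,z]$ are neighbours of $[o,z]$. By
Proposition~\ref{prop:markers}~b) there is an $i$ for which the right-hand side
does not depend on $s$. Since $1\in S$, this rule $\lambda_i$ is $S$-stable
at $x$.
\end{proof}

This completes the proof of Theorem~A.

\end{document}
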